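# Node-Private Graphon Estimation in Fully Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a $k$-block graphon from one $n$-node graph under node differential privacy. The estimators of Borgs, Chayes, Smith and Zadik take exponential time, and the sum-of-squares estimator of Chen et al. takes time $n^{\mathrm{poly}(k)}$. We give an $(\varepsilon,\delta)$-node-private estimator that runs in time $n^{O(1)}$ for every $k$. When edge probabilities are at most $d/n$, its mean squared error is $O(k/d+\sqrt{k/n})+\widetilde O(k^2/(n\varepsilon^2))$. For constant $\varepsilon$, this matches the sum-of-squares guarantee up to logarithmic factors in the last term. We also obtain a polynomial-time estimator with pure privacy, and polynomial rates of convergence for Hölder graphons.

Our main tool generalizes the *blurry degree distribution*, which Raskhodnikova, Smith, Wagaman and Zavyalov introduced for the local model. We blur the rows of a denoised adjacency matrix, at a resolution chosen privately to fit the data.

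## 1 Introduction

Fitting a block model is a standard way to summarize a network. The fitted model gives the sizes of the communities and the density of connections between each pair. It names no individual, so one can hope to release it under *node differential privacy*, which protects all the relationships of each person.

Borgs, Chayes and Smith [BCS15] showed that this is possible, and Borgs, Chayes, Smith and Zadik [BCSZ18] improved the error. Both algorithms take exponential time. Chen, Ding, d'Orsi, Hua, Liu and Steurer [CDHLS24] achieved polynomial time for each constant number $k$ of blocks, with an exponent that grows with $k$. This left open whether comparable accuracy is possible in time polynomial in both $n$ and $k$. The question is central to nonparametric estimation, where the best approximation uses $k=n^{\Omega(1)}$ blocks. We answer it affirmatively.

**The graphon model.** A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. It has $k$ *blocks* if it is constant on the products of the parts of a partition of $[0,1]$ into at most $k$ sets. To sample $G\sim G_n(\rho W)$, draw independent uniform $\xi_1,\dots,\xi_n\in[0,1]$ and set $P_{ij}=W(\xi_i,\xi_j)$. Then include each edge $ij$ independently with probability $\rho P_{ij}$. We write $G\sim G(\rho P)$ for the last step alone, and put $d=\rho n$.

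**Problem formulation.** A trusted curator holds $G$ and must output a graphon close to $W$ in $\delta_2$, the $L_2$ distance up to relabeling. Privacy must hold on every graph, whether or not it fits the model. The parameters $k\le n$ and $\rho\in[1/n,1]$ are public. Overestimating $\rho$ by a constant factor affects only the constants in our bounds.

### 1.1 Our Contributions

Let $W_P$ be the graphon with $n$ equal blocks and values $P_{ij}$. Let $\mathrm{err}_k(P)$ be the minimum of $\|P-Q\|_F^2/n^2$ over $k$-block matrices $Q$ (see Section 2).

**Theorem 1.1 (Private graphon estimation).** *For all $\varepsilon\in(0,1]$ and $\delta\in(0,\frac12]$, there is an $(\varepsilon,\delta)$-node-private algorithm that outputs a $k$-block graphon $\widehat W$ in time $n^{O(1)}$. For every symmetric $P\in[0,1]^{n\times n}$ and $G\sim G(\rho P)$,*
$$\mathbb E\,\delta_2(\widehat W,W_P)^2=O\Big(\mathrm{err}_k(P)+\frac kd+\frac{k^2\log^{11}(n/\delta)}{n\varepsilon^2}\Big).$$
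*All implicit constants, including the exponent of the running time, are absolute.*

**Corollary 1.2 (Block models and smooth graphons).** *Let $G\sim G_n(\rho W)$, and let $\widetilde O$ hide powers of $\log(n/\delta)$.*

*(a) If $W$ has $k$ blocks, of arbitrary sizes, then*
$$\mathbb E\,\delta_2(\widehat W,W)^2=O\big(k/d+\sqrt{k/n}\big)+\widetilde O\big(k^2/(n\varepsilon^2)\big).$$

*(b) If $W$ is Hölder with exponent $a\in(0,1]$ and constant $O(1)$, then a suitable $k$ gives*
$$\mathbb E\,\delta_2(\widehat W,W)^2=O\big(d^{-2a/(2a+1)}\big)+\widetilde O\big((n\varepsilon^2)^{-a/(a+1)}\big).$$

**Corollary 1.3 (Pure privacy).** *Theorem 1.1 holds with $\delta=0$ if its last term is replaced by $(k\log n)^{O(1)}/(n\varepsilon^2)$.*

| Reference | Privacy | Time | Nonprivate terms | Cost of privacy |
|---|---|---|---|---|
| [BCSZ18] | pure | exponential | $\frac{k^2}{dn}+\frac{\log k}{d}+\sqrt{\frac kn}$ | $\frac{k^2\log n}{n\varepsilon}+\frac1{d^2\varepsilon^2}$ |
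| [CDHLS24] | pure | $n^{\mathrm{poly}(k)}$ | $\frac kd+\sqrt{\frac kn}$ | $\frac{k^2\log n}{n\varepsilon}$ |
| Corollary 1.2 | approximate | $n^{O(1)}$ | $\frac kd+\sqrt{\frac kn}$ | $\frac{k^2\log^{11}(n/\delta)}{n\varepsilon^2}$ |
| Corollary 1.3 | pure | $n^{O(1)}$ | $\frac kd+\sqrt{\frac kn}$ | $\frac{(k\log n)^{O(1)}}{n\varepsilon^2}$ |

*Table 1: Squared $\delta_2$ error for $k$-block graphons, up to constants. The earlier works also estimate $\rho$.*

**Nonprivate accuracy with many blocks.** Take constant $\varepsilon$ and $\delta=1/\mathrm{poly}(n)$. For $k\le n^{1/3}/\mathrm{polylog}(n)$, our cost of privacy is at most $\sqrt{k/n}$, a term that is necessary even without privacy [KTV17]. The term $k/d$ is the rate of nonprivate spectral methods [Xu18]. Low-degree lower bounds suggest that efficient algorithms cannot substantially improve it in this range [LG24].

Our improvement is in running time. When $k$ is constant, [CDHLS24] has the smaller privacy term, with $1/\varepsilon$ in place of $1/\varepsilon^2$ and fewer logarithms.

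### 1.2 Our Techniques

Our starting point is the blurring idea of Raskhodnikova, Smith, Wagaman and Zavyalov [RSWZ26]. Rewiring one node can change every degree, so a histogram of degrees is very sensitive. They split each degree between two nearby grid points, with weights that vary linearly. The many small changes then combine in $\ell_2$, and the price is a bounded horizontal displacement. We apply this idea to a feature of each node that is rich enough to determine the graphon.

**A stable point cloud.** We denoise the adjacency matrix with a strongly convex program and treat the normalized rows of the solution as points. Rewiring a node may move every point, but the squared movements sum to $O(1)$. Private clustering algorithms for tabular data do not apply directly, because all $n$ points could cross a cluster boundary together.

**Blurring the rows.** We replace clusters by Lipschitz functions $f_\alpha$ whose *squares* sum to one. The square root of the blurred count $\sum_i f_\alpha(x_i)^2$ is an $\ell_2$ norm, so it inherits the stability of the cloud with no dependence on $n$. A fixed grid would have too many cells. We instead find $\widetilde O(k)$ heavy balls privately, and blur each point at a width proportional to its distance from them.

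**Block values and block sizes.** A cell of width $s$ has Lipschitz constant about $1/s$, but its rows differ by only $O(s)$. These factors cancel in the sensitivity of the block averages. To estimate block sizes, we sample sizes to which the cloud can be cheaply transported. As in [RSWZ26], moving mass a short distance costs little accuracy.

### 1.3 Related Work

The closest works are [BCS15, BCSZ18, CDHLS24]. Sealfon and Ullman [SU19] gave an efficient estimator for one block. Recent work on node privacy addresses community labels [MDFL26] and general degree-bounding projections [ASSSU26]. The paper [RSWZ26] works in the local model and does not consider block models or graphons.

We use several established ideas besides blurring. Our denoiser combines nuclear-norm penalization [KLT11], the stability of strongly convex minimization [CMS11], and a convex variant of the linear-programming Lipschitz extensions of [KNRS13, BCS15]. The search for balls adapts greedy $k$-center with outliers [CKMN01] and private densest-ball search after random projection [GKM20]. Our cells form a Whitney-type partition of unity, as used for Lipschitz extension [JLS86, LN05]. Certifying a sensitivity bound with noisy counts follows propose-test-release [DL09]. The conversion to pure privacy is folklore.

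### 1.4 Open Questions

Can the pure-privacy term $k^2\log n/(n\varepsilon)$ be attained in time $n^{O(1)}$? What is the optimal dependence on $k$ under approximate privacy? We prove no lower bound, and an exponent below two may be possible.

### 1.5 Organization

Section 2 fixes notation. Section 3 constructs the point cloud, and Section 4 develops the blurring tool. Section 5 estimates block sizes and proves the main results. Appendix A states the published results we use.

## 2 Node Privacy and Graphons

Graphs $G,G'$ on $[n]$ are *neighbors* if all edges on which they differ meet one node. Two distributions are *$(\varepsilon,\delta)$-indistinguishable* if the probability of every event under either is at most $e^\varepsilon$ times its probability under the other, plus $\delta$. An algorithm is *$(\varepsilon,\delta)$-node-private* if its outputs on any two neighbors are $(\varepsilon,\delta)$-indistinguishable. A prime marks a quantity computed from $G'$.

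For graphons $W_1,W_2$, define
$$\delta_2(W_1,W_2)^2=\inf\ \mathbb E\big(W_1(\xi_1,\zeta_1)-W_2(\xi_2,\zeta_2)\big)^2 .$$
The infimum is over couplings $(\xi_1,\xi_2)$ of two uniform variables, and $(\zeta_1,\zeta_2)$ is an independent copy. This is a pseudometric and agrees with the definition by measure-preserving relabelings [Lov12]. A *$k$-block matrix* is a symmetric $Q\in[0,1]^{n\times n}$ whose entry $Q_{ij}$ depends only on the classes of $i$ and $j$ in a partition of $[n]$ into at most $k$ classes.

We write $|\cdot|$ for the Euclidean norm and $\mathrm{clip}(t)=\min\{1,\max\{0,t\}\}$. Running times assume real arithmetic and exact Gaussian and Laplace samples.

**Parameters.** For a sufficiently large constant $C_1$, set
$$\Lambda=\ln(n/\delta),\qquad \gamma=\frac{\delta}{100n},\qquad \varepsilon_1=\frac\varepsilon5,\qquad \tau=\frac{C_1\sqrt k\,\Lambda^4}{\varepsilon}.$$
To *abort* is to output the zero graphon, which has error at most $1$. We abort immediately if $n\varepsilon^2<C_1^2k^2\Lambda^{11}$. Hence we may assume that $n$ is large, $\tau\le\sqrt n$ and $\Lambda\le n$.

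## 3 From a Graph to a Stable Point Cloud

For symmetric $M\in[0,1]^{n\times n}$, define
$$\mathcal L_G(M)=\min_{z\in[0,1]^n}\Big\{6d\sum_i z_i+\sum_{ij\in E(G)}(1-M_{ij}-z_i-z_j)_+\Big\},$$
$$F_G(M)=\tfrac12\|M\|_F^2+\tfrac2\rho\,\mathcal L_G(M)+\lambda\|M\|_* .$$
Here $\|\cdot\|_*$ is the nuclear norm and $\lambda=C_0n/\sqrt d$ for a large constant $C_0$. The expression in braces is jointly convex in $(M,z)$, so $F_G$ is $1$-strongly convex. From now on, $M$ is a minimizer up to additive error $\frac12$, computed in polynomial time by the ellipsoid method.

**Lemma 3.1 (Stable denoising).**

*(a) For all neighbors $G,G'$, we have $\|M-M'\|_F\le7\sqrt n$.*

*(b) If $G\sim G(\rho P)$, then $\mathbb E\|M-P\|_F^2/n^2=O(\mathrm{err}_k(P)+k/d)$.*

*Proof.* **(a)** Suppose the graphs differ at $v$. Raising $z_v$ to $1$ costs at most $6d$ and makes every edge term at $v$ vanish. Thus $|F_G-F_{G'}|\le12n$ everywhere. Adding the two strong convexity inequalities shows that the exact minimizers have squared distance at most $24n$. Each approximate minimizer is within distance $1$ of the exact one.

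**(b)** Delete all edges at nodes of degree above $6d$. Let $A^\circ$ be the resulting adjacency matrix, $E^\circ$ its edge set, and $X$ the number of deleted edges. A Chernoff bound gives $\Pr[\deg(i)\ge t]\le2^{-t}$ for $t\ge6d$. Hence $\mathbb EX=O(n)$. By Markov's inequality, more than $10n/d$ nodes have degree above $6d$ with probability $O(1/d)$.

Put $\Xi=A^\circ/\rho-P$. The diagonal of $P$ has operator norm at most $1$, so Fact A.3 gives $\|\Xi\|_{op}\le\lambda$ except with probability $O(1/d)$. The exceptional event contributes $O(1/d)$ to the expectation, so assume it does not occur.

Taking $z=0$ for the upper bound, and using the degree bound on $E^\circ$ for the lower bound, we get
$$0\le\mathcal L_G(Y)-\sum_{ij\in E^\circ}(1-Y_{ij})\le X$$
for every feasible $Y$. Let $Q$ attain $\mathrm{err}_k(P)$, and put $\Delta=M-Q$. From $F_G(M)\le F_G(Q)+\frac12$,
$$\tfrac12\|M-P\|_F^2\le\tfrac12\|Q-P\|_F^2+\langle\Xi,\Delta\rangle+\lambda(\|Q\|_*-\|M\|_*)+\tfrac{2X}\rho+\tfrac12 .$$

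Let $\Pi$ project onto the range of $Q$. Write $\Delta_2=(I-\Pi)\Delta(I-\Pi)$ and $\Delta_1=\Delta-\Delta_2$. Then $\Delta_1$ has rank at most $2k$, and $\|M\|_*\ge\|Q\|_*+\|\Delta_2\|_*-\|\Delta_1\|_*$. The terms involving $\Xi$ and $\lambda$ therefore total at most
$$2\lambda\|\Delta_1\|_*\le2\lambda\sqrt{2k}\,\big(\|M-P\|_F+\|Q-P\|_F\big).$$
Rearranging gives $\|M-P\|_F^2=O(\|Q-P\|_F^2+k\lambda^2+X/\rho)$. Divide by $n^2$ and take expectations. ∎

**Reducing the dimension.** Let $y_i$ be row $i$ of $M/\sqrt n$, so that $|y_i|\le1$. Set $r=\lceil C_0\log n\rceil$ and $q=\lceil\Lambda\rceil$. Draw independent $r\times n$ matrices $\Gamma_1,\dots,\Gamma_q$ with independent $N(0,1/r)$ entries, and define
$$x_i^b=\Gamma_by_i,\qquad x_i=\Gamma y_i=q^{-1/2}(x_i^1,\dots,x_i^q).$$
Each piece $\Gamma_b$ has dimension low enough to search. The full map $\Gamma$ has failure probability low enough for privacy.

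Say that a map *preserves* a set if it changes each pairwise distance by a factor in $[\frac12,2]$. We use two events, whose probabilities follow from Fact A.2.

- For fixed neighbors, $\mathcal E_{\rm priv}$ is the event that $\Gamma$ preserves $\{0,y_1,\dots,y_n,y_1',\dots,y_n'\}$. It fails with probability at most $\gamma$.
- $\mathcal E_{\rm acc}$ is the event that every $\Gamma_b$, and hence $\Gamma$, preserves $\{0,y_1,\dots,y_n\}$. It fails with probability at most $1/n$.

On either event, all points lie in $\mathbb B=\{x:|x|\le2\}$. The algorithm aborts if they do not. On $\mathcal E_{\rm priv}$,
$$\sum_i|y_i-y_i'|^2\le7^2,\qquad\sum_i|x_i-x_i'|^2\le14^2. \tag{1}$$

## 4 Algorithmic Tool: Blurry Row Distributions

For a function $f:\mathbb B\to[0,1]$ and a scale $s$, define the *amplitude*
$$\mathrm{amp}_s(f)=s\Big(\sum_if(x_i)^2\Big)^{1/2}.$$
If $f$ is $(K/s)$-Lipschitz, then (1) and the triangle inequality show that its amplitude differs by at most $14K$ between $G$ and $G'$.

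### 4.1 Finding Heavy Balls

Let $\mathcal S=\{2^{-j}:0\le j\le\lceil\log_2n\rceil\}$ and $J=|\mathcal S|+1$. A *ball* $a$ consists of a center $c_a$, a scale $s_a\in\mathcal S$, and a $(1/s_a)$-Lipschitz function $t_a$, called its *tent*. Given a list of balls, put
$$\ell_a(x)=|x-c_a|+s_a,\qquad D(x)=\min_a\ell_a(x).$$

**Lemma 4.1 (Heavy balls).** *Algorithm 1 runs in polynomial time and has the following properties.*

*(a) On $\mathcal E_{\rm priv}$, its outputs on $G$ and $G'$ are $(\varepsilon_1,\gamma)$-indistinguishable.*

*(b) Except with probability $\gamma$, every ball satisfies $\mathrm{amp}_{s_a}(t_a)\ge\tau$.*

*(c) On $\mathcal E_{\rm acc}$, except with probability $\gamma$, every $k$-block matrix $Q$ satisfies*
$$\sum_iD(x_i)^2=O\big(\|M-Q\|_F^2/n+Jk\tau^2\big).$$

The algorithm makes at most $m=2kJ(q+2)$ private calls, each with parameter $\varepsilon_0=\varepsilon_1/\sqrt{8m\ln(1/\gamma)}$. To *select* is to run the exponential mechanism, with sensitivity $14\sqrt q$, over the grid $\mathcal G_s=(s/\sqrt r)\mathbb Z^r\cap[-3,3]^r$. We write a general point as $x=q^{-1/2}(x^1,\dots,x^q)$, and set $\mathrm{dist}(x,\emptyset)=\infty$.

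> **Algorithm 1: Finding heavy balls.**
>
> Output the *root* ball, with center $0$, scale $1$ and tent identically $1$.
>
> For each $s\in\mathcal S$, set $Z=\emptyset$ and repeat the following at most $2k$ times.
>
> 1. Let $\theta(x)=\mathrm{clip}(\mathrm{dist}(x,Z)/s-36)$.
> 2. Select $c^0$ with score $\mathrm{amp}_s(\phi)$, where $\phi(x)=\min\{\theta(x),\mathrm{clip}(2-|x^1-c^0|/s)\}$.
> 3. For each $b\in[q]$, select $c^b$ with score $\mathrm{amp}_s(\min\{\phi(x),\mathrm{clip}(18-|x^b-c^b|/s)\})$.
> 4. Let $c=q^{-1/2}(c^1,\dots,c^q)$ and $t(x)=\min\{\theta(x),\mathrm{clip}(35-|x-c|/s)\}$.
> 5. If $\mathrm{amp}_s(t)+\mathrm{Lap}(14/\varepsilon_0)\ge2\tau$, output $(c,s,t)$ and add $c$ to $Z$. Otherwise go to the next scale.

Apart from the root, the tents output at one scale have disjoint supports.

*Proof of Lemma 4.1.* **(Time.)** A candidate with positive score lies within $18s$ of a projected data point. By a volume bound there are $n2^{O(r)}=n^{O(1)}$ such candidates, and they can be listed coordinate by coordinate. All other candidates have score zero and are sampled uniformly as one group.

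**(Privacy.)** Given earlier selections, each score is the amplitude of a fixed $(\sqrt q/s)$-Lipschitz function, and $t$ is $(1/s)$-Lipschitz. Part (a) follows by advanced composition.

**(Accuracy.)** We have $1/\varepsilon_0=O(\sqrt k\Lambda^{3/2}/\varepsilon)$ and $\ln(|\mathcal G_s|m/\gamma)=O(\Lambda^2)$. So, except with probability $\gamma$, every selected score is within $\tau$ of the maximum and every Laplace variable has magnitude at most $\tau$. Assume this holds. The root has amplitude $\sqrt n\ge\tau$, so (b) follows.

For (c), let $e_i$ be the distance from $y_i$ to row $i$ of $Q/\sqrt n$. Then $\sum_ie_i^2=\|M-Q\|_F^2/n$. Fix a scale $s$. Call $i$ an *inlier* if $e_i\le s/8$, and let $o_s$ count the other nodes. Two inliers in the same class of $Q$ are within $s/2$ of each other under every $\Gamma_b$ and under $\Gamma$. Call $i$ *uncovered* if $\mathrm{dist}(x_i,Z)\ge37s$ when this scale ends. Let $n_l$ count the uncovered inliers of class $l$.

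We claim that in every iteration, for every $l$,
$$\mathrm{amp}_s(t)\ge s\sqrt{n_l}-2\tau. \tag{2}$$
Every point of norm at most $2$ is within $s/2$ of $\mathcal G_s$. Some candidate in Step 2 therefore has $\phi=1$ on all $n_l$ nodes, so the selected $\phi$ has amplitude at least $s\sqrt{n_l}-\tau$. If this amplitude is at most $\tau$, then (2) is trivial.

Otherwise, consider the nodes with $\phi(x_i)>0$. They have diameter at most $4s$ under $\Gamma_1$, and hence at most $16s$ under each $\Gamma_b$. The best score in Step 3 thus equals $\mathrm{amp}_s(\phi)>\tau$, so the selected score is positive. Therefore $c^b$ is within $18s$ of one of these nodes, and within $34s$ of all of them. It follows that $t(x_i)\ge\phi(x_i)$ for every $i$, which proves (2).

If a test in Step 5 fails, then $\mathrm{amp}_s(t)<3\tau$, and (2) gives $s^2n_l\le25\tau^2$.

Suppose instead that $2k$ balls are output. Once a tent is positive on an inlier of some class, all later tents vanish on the inliers of that class. Hence at least $k$ tents vanish on all inliers. Their supports are disjoint, so one has squared amplitude at most $s^2o_s/k$. Now (2) gives $s^2n_l\le2s^2o_s/k+8\tau^2$.

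In both cases, at most $3o_s+25k\tau^2/s^2$ nodes are uncovered. A covered node has $D(x_i)<38s$, and the root ensures $D(x_i)\le3$. Considering the largest $s$ with $D(x_i)\ge38s$, if there is one, gives
$$D(x_i)^2\le(38/n)^2+\sum_{s\in\mathcal S}(76s)^2\,\mathbf 1[i\text{ is uncovered at scale }s].$$
Sum over $i$ and use $\sum_ss^2o_s=\sum_i\sum_{s<8e_i}s^2=O(\sum_ie_i^2)$. ∎

### 4.2 Blurring at Varying Widths

Set $N=2kJ(J+1)$, $L=\lceil\ln N\rceil$ and $\kappa=20L+J+1$. Then $N=O(k\Lambda^2)$ and $\kappa=O(\Lambda)$.

**Definition 4.2 (Blurry cells).** For each ball $a$ and each $s\in\mathcal S\cup\{2\}$, the *main cell* $\alpha=(a,s)$ has center $c_\alpha=c_a$, scale $s_\alpha=s$, and function
$$f_\alpha(x)=\frac{b_\alpha(x)^L}{\big(\sum_{\beta\text{ main}}b_\beta(x)^{2L}\big)^{1/2}},\qquad b_\alpha(x)=\mathrm{clip}\Big(\min\Big\{\frac{2D(x)}s-1,\ 3-\frac{\ell_a(x)}s\Big\}\Big).$$
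Each ball $a$ also gives a *reserve cell*, with center $c_a$, scale $s_a$ and function $t_a$.

There are at most $N$ cells. The denominator is at least $1$ on $\mathbb B$, because $b_{(a,s)}(x)=1$ when $a$ attains $D(x)$ and $s$ is the power of two in $(D(x)/2,D(x)]$. Reserve cells will absorb the mass of main cells that are too light to use privately.

**Lemma 4.3 (Properties of blurry cells).** *For all $x,x'\in\mathbb B$:*

*(a) $\sum_{\rm main}f_\alpha(x)^2=1$ and $\sum_{\rm reserve}f_\alpha(x)^2\le J$.*

*(b) If $f_\alpha(x)>0$, then $|x-c_\alpha|\le35s_\alpha$. If moreover $\alpha=(a,s)$ is main, then $s/2<D(x)\le\ell_a(x)<3s$.*

*(c) $\sum_\alpha s_\alpha^2\,(f_\alpha(x)-f_\alpha(x'))^2\le\kappa^2|x-x'|^2$.*

*Proof.* Parts (a) and (b) follow from the definitions and the disjointness of tents at each scale.

For (c), move from $x$ to $x'$ at unit speed. All functions involved are Lipschitz, so it suffices to bound their derivatives almost everywhere. A nonnegative function has derivative zero wherever it vanishes and is differentiable. Thus only cells with positive value contribute.

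At most $J$ reserve cells are positive at a point, so they contribute at most $J$ to $\sum_\alpha s_\alpha^2\dot f_\alpha^2$.

A positive main cell has $D/3<s_\alpha<2D$, and hence $|\dot b_\alpha|\le2/s_\alpha\le6/D$. Let $v=(b_\alpha^L)_\alpha$. By Hölder's inequality and $|v|\ge1$,
$$\sum_\alpha b_\alpha^{2L-2}\le N^{1/L}|v|^{2-2/L}\le e|v|^2 .$$
The derivative of $v/|v|$ therefore has norm at most $|\dot v|/|v|\le6\sqrt e\,L/D$. Since $s_\alpha<2D$, the main cells contribute at most $(20L)^2$. Integrating along the segment proves (c). ∎

Let $m_\alpha=\sum_if_\alpha(x_i)^2$ be the *mass* of cell $\alpha$, and let $g_\alpha=s_\alpha\sqrt{m_\alpha}$ be its amplitude. The masses of the main cells, divided by $n$, form the *blurry row distribution*. By (1) and Lemma 4.3(c), the vector $(g_\alpha)$ has $\ell_2$ sensitivity at most $14\kappa$.

**Capacities.** Release $(\hat g_\alpha)$ by the Gaussian mechanism with parameters $(\varepsilon_1,\gamma)$. *Keep* every reserve cell, and keep a main cell if $\hat g_\alpha\ge2\tau$. Give each kept cell a *capacity*
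$$u_\alpha=\begin{cases}(\hat g_\alpha+\tau)^2/s_\alpha^2&\text{if }\alpha\text{ is main},\\ 48\tau^2/s_\alpha^2&\text{if }\alpha\text{ is a reserve cell}.\end{cases}$$

Call the cells *certified* if the conclusion of Lemma 4.1(b) holds and $|\hat g_\alpha-g_\alpha|\le\tau$ for all $\alpha$. The largest Gaussian error is $O(\kappa\Lambda/\varepsilon)\le\tau$ except with probability $\gamma$. So on any graph, certification fails with probability at most $2\gamma$. Certified cells satisfy
$$\begin{aligned}&g_\alpha\ge\tau\ \text{ and }\ u_\alpha\le48m_\alpha&&\text{for kept cells},\\&m_\alpha\le u_\alpha\le9m_\alpha&&\text{for kept main cells},\\&m_\alpha\le9\tau^2/s_\alpha^2&&\text{for dropped cells}.\end{aligned} \tag{3}$$

### 4.3 Releasing Block Averages

For kept cells, define probability vectors and block averages by
$$p_\alpha(i)=f_\alpha(x_i)^2/m_\alpha,\qquad B_{\alpha\beta}=p_\alpha^\top Mp_\beta .$$
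If $m_\alpha=0$, which certification rules out, take $p_\alpha$ uniform.

**Lemma 4.4 (Sensitivity of block averages).** *Suppose $\mathcal E_{\rm priv}$ holds and the cells are certified for $G$. Using the same cells and capacities for $G'$, we have*
$$\sum_{\alpha,\beta}\frac{u_\alpha u_\beta}n\,(B_{\alpha\beta}-B'_{\alpha\beta})^2=O(\kappa^3).$$

*Proof.* Since $\tau\ge28\kappa$, every kept cell has $g'_\alpha\ge g_\alpha/2$. Thus $u_\alpha\le192m'_\alpha$.

Let $U$ be the matrix with rows $\sqrt{u_\alpha}\,p_\alpha$. By Jensen's inequality, (3) and Lemma 4.3(a),
$$|Uv|^2\le\sum_\alpha u_\alpha\sum_ip_\alpha(i)v_i^2=O(\kappa)|v|^2 .$$
The same bound holds for $U'$. The quantity to be bounded is $1/n$ times the squared Frobenius norm of
$$UMU^\top-U'M'U'^\top=(U-U')MU^\top+U'M(U-U')^\top+U'(M-M')U'^\top .$$
The last term has norm $O(\kappa\sqrt n)$ by Lemma 3.1(a). As $M$ is symmetric, it remains to show that $\|(U-U')M\|_F=O(\kappa\sqrt n)$.

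Fix $\alpha$, and let $\mathbf f_\alpha=(f_\alpha(x_i))_i$. Cauchy–Schwarz gives
$$\|p_\alpha-p'_\alpha\|_1\le2\left|\frac{\mathbf f_\alpha}{|\mathbf f_\alpha|}-\frac{\mathbf f'_\alpha}{|\mathbf f'_\alpha|}\right|\le\frac{4|\mathbf f_\alpha-\mathbf f'_\alpha|}{\sqrt{m_\alpha}} .$$
Put $\bar y_i=y_i$ if $p_\alpha(i)>0$, and $\bar y_i=y_i'$ otherwise. By Lemma 4.3(b) and $\mathcal E_{\rm priv}$, the vectors $\bar y_i$ with $i$ in either support have diameter at most $140s_\alpha$. The entries of $p_\alpha-p'_\alpha$ sum to zero, so
$$\Big|\sum_i(p_\alpha(i)-p'_\alpha(i))\,y_i\Big|\le140s_\alpha\|p_\alpha-p'_\alpha\|_1+\sum_ip'_\alpha(i)\,|y_i-y'_i| .$$
Let $v=(|y_i-y_i'|)_i$. Row $\alpha$ of $(U-U')M/\sqrt n$ then has norm at most
$$O\big(s_\alpha|\mathbf f_\alpha-\mathbf f'_\alpha|\big)+(U'v)_\alpha .$$
Over all $\alpha$, the first terms have $\ell_2$ norm $O(\kappa)$, by Lemma 4.3(c) and (1). The second terms have $\ell_2$ norm $O(\sqrt\kappa)$, since $|v|\le7$. ∎

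Let $Y$ be a symmetric matrix with independent $N(0,\sigma^2)$ entries on and above the diagonal. We release
$$\widehat B_{\alpha\beta}=\mathrm{clip}\Big(B_{\alpha\beta}+Y_{\alpha\beta}\sqrt{n/(u_\alpha u_\beta)}\Big). \tag{4}$$
Under the hypotheses of Lemma 4.4, some $\sigma^2=O(\kappa^3\Lambda/\varepsilon^2)$ makes this release $(\varepsilon_1,\gamma)$-indistinguishable.

## 5 Estimating the Graphon

### 5.1 Releasing Block Sizes

Capacities need only approximate the masses within constant factors, so they cannot serve as block sizes. We choose sizes for the kept cells from the polytope
$$\Omega=\Big\{w:\ 0\le w_\alpha\le2u_\alpha,\ \sum_\alpha w_\alpha=n\Big\}.$$
Abort unless $n\le\sum_\alpha u_\alpha\le48\kappa n$. Let $\omega_\alpha=1$ for main cells and $\omega_\alpha=J$ for reserve cells. Define
$$T(w)=\min_\pi\sum_{i,\alpha}\pi_{i\alpha}\,\omega_\alpha\,(|x_i-c_\alpha|+s_\alpha)^2,\qquad T^*=\min_{w\in\Omega}T(w),$$
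where $\pi\ge0$ has row sums $1$ and column sums $w_\alpha$. Both are minimum-cost flow problems, and $T$ is convex.

For fixed $\pi$, the square root of the objective is a weighted $\ell_2$ norm. By (1), both $\sqrt{T(w)}$ and $\sqrt{T^*}$ therefore have sensitivity at most $\eta=14\sqrt J$.

Set $h=32\eta(N+\ln(1/\gamma))/\varepsilon_1$ and release
$$H=\sqrt{T^*}+2h+\mathrm{Lap}(\eta/\varepsilon_1).$$
Abort if $H<h$. Call $H$ *accurate* if $\sqrt{T^*}+h\le H\le\sqrt{T^*}+3h$. This fails with probability at most $\gamma$. Finally, sample $w\in\Omega$, up to total variation distance $\gamma$, with density proportional to
$$e^{-\nu T(w)},\qquad\nu=\varepsilon_1/(16\eta H). \tag{5}$$

**Lemma 5.1 (Block sizes).** *The sampling takes polynomial time. Moreover:*

*(a) If the cells are certified, then the capacity test passes and $T^*\le64\sum_iD(x_i)^2+81JN\tau^2$.*

*(b) If $H$ is accurate, then $T(w)\le2H^2$ except with probability $2\gamma$.*

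*(c) If $\mathcal E_{\rm priv}$ holds and $H$ is accurate for $G$, then the laws of $w$ on $G$ and $G'$ are $(\varepsilon_1,6\gamma)$-indistinguishable.*

*Proof.* Every capacity is at least $1$. Within its hyperplane, $\Omega$ therefore contains the ball of radius $1/(48\kappa)$ around $nu/\sum_\alpha u_\alpha$. Its diameter and the function $\nu T$ are polynomially bounded, so Fact A.4 applies.

**(a)** For each main cell $\alpha=(a,s)$, send mass $f_\alpha(x_i)^2$ from node $i$ to $\alpha$ if it is kept, and to the reserve cell of $a$ otherwise. A kept main cell receives $m_\alpha\le u_\alpha$. A cell $(a,s)$ of positive mass has $s>s_a/3$, and hence $s\ge s_a/2$. By (3), the reserve cell of $a$ receives at most
$$\sum_{s\ge s_a/2}9\tau^2/s^2\le48\tau^2/s_a^2 .$$
All capacities are respected, so $\sum u_\alpha\ge n$. Also $\sum u_\alpha\le48\sum m_\alpha\le48\kappa n$.

By Lemma 4.3(b), mass sent from $i$ to a kept main cell costs at most $(4s)^2\le64D(x_i)^2$ per unit. All the mass of one dropped cell costs at most $J(3s)^2m_\alpha\le81J\tau^2$.

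**(b)** Let $w^*$ minimize $T$. Restrict the integral to $(\Omega+w^*)/2$ and use convexity to get
$$\int_\Omega e^{-\nu(T-T^*)}\ge2^{-N}\int_\Omega e^{-\nu(T-T^*)/2}.$$
Thus $\mathbb Ee^{\nu(T-T^*)/2}\le2^N$ under (5). Since $H\ge h$, we have $\nu H^2/2\ge N+\ln(1/\gamma)$. Markov's inequality gives $\Pr[T>T^*+H^2]\le\gamma$. Now use $T^*\le H^2$ and add the sampling error.

**(c)** The proof of (b) used only $H\ge h$ and $T^*\le H^2$. Both also hold for $G'$, since $h\ge\eta$. Hence both exact distributions give probability at least $1-\gamma$ to the set $\{\min(T,T')\le2H^2\}$. On this set,
$$|T-T'|\le\eta(2\sqrt2H+\eta)\le4\eta H .$$
Conditioned on the set, the two densities are therefore within a factor $e^{\varepsilon_1/2}$. Removing the conditioning costs at most $3\gamma$ additively, and so does the sampling error. ∎

The next lemma converts transport cost into matrix error. The weights $\omega_\alpha$ ensure that it loses no logarithmic factor.

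**Lemma 5.2 (Transport cost controls matrix error).** *Suppose $\mathcal E_{\rm acc}$ holds and the cells are certified. Let $w\in\Omega$, and let $\pi$ attain $T(w)$. If $(i,\alpha)$ and $(j,\beta)$ are independent draws from $\pi/n$, then*
$$\mathbb E(M_{ij}-B_{\alpha\beta})^2=O(T(w)/n).$$

*Proof.* Draw $i^*\sim p_\alpha$ and $j^*\sim p_\beta$ independently. By Jensen's inequality, it suffices to bound the expectation of
$$V=(M_{ij}-M_{i^*j^*})^2\le2(M_{ij}-M_{i^*j})^2+2(M_{i^*j}-M_{i^*j^*})^2. \tag{6}$$
Lemma 4.3(b) gives $|y_i-y_{i^*}|\le70(|x_i-c_\alpha|+s_\alpha)$, so
$$\mathbb E\big[\omega_\alpha|y_i-y_{i^*}|^2\big]=O(T(w)/n). \tag{7}$$
The index $j$ is uniform and independent of $(i,i^*)$. The first term on the right of (6) thus has expectation $2\mathbb E|y_i-y_{i^*}|^2=O(T(w)/n)$.

By $w_\alpha\le2u_\alpha$, (3) and Lemma 4.3(a), every node $l$ satisfies
$$\Pr[i^*=l,\ \alpha\text{ main}]\le18/n,\qquad\Pr[i^*=l,\ \alpha\text{ reserve}]\le96J/n .$$
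Recall that $(\alpha,i^*)$ is independent of $(j,\beta,j^*)$ and that $M$ is symmetric. We bound the contribution to $\mathbb EV$ of three events, which cover all cases.

- *The cell $\alpha$ is main.* The second term of (6) contributes at most $36\,\mathbb E|y_j-y_{j^*}|^2$.
- *The cell $\beta$ is main.* By symmetry, this event contributes the same amount to $\mathbb EV$ as the previous one.
- *Both are reserve cells.* The second term contributes at most $192\,\mathbb E[J|y_j-y_{j^*}|^2\,\mathbf 1_{\beta\text{ reserve}}]$.

Each contribution is $O(T(w)/n)$ by (7). ∎

### 5.2 Proof of Theorem 1.1

> **Algorithm 2: Private graphon estimation.**
>
> Compute $M$, draw $\Gamma$, and form $x_1,\dots,x_n$. Then:
>
> 1. Find balls with Algorithm 1.
> 2. Release the amplitudes $\hat g$, and compute the kept cells and their capacities.
> 3. Release $\widehat B$ by (4).
> 4. Apply the capacity test and release $H$.
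> 5. Sample $w$ by (5).
>
> Let $\widetilde W$ have block sizes $w_\alpha/n$ and values $\widehat B_{\alpha\beta}$. Cluster its rows by constant-factor $k$-means, weighting points and coordinates by $w/n$. Output the graphon $\widehat W$ obtained by averaging $\widetilde W$ over each pair of clusters.

Every step takes time $n^{O(1)}$.

**(Privacy.)** Fix neighbors $G,G'$, and regard $\Gamma$ as part of the transcript. Call a partial transcript *good* if it meets those of the following conditions that it determines:

- $\mathcal E_{\rm priv}$ holds;
- the cells are certified for $G$;
- $H$ is accurate for $G$.

The run on $G$ stays good except with probability $4\gamma$.

After a good transcript, the next step has indistinguishable laws on $G$ and $G'$. Each of the five steps has first parameter $\varepsilon_1$, and their additive parameters are $\gamma,\gamma,\gamma,0,6\gamma$. These bounds come from Lemma 4.1(a), the Gaussian mechanism, Lemma 4.4, the Laplace mechanism and Lemma 5.1(c), respectively.

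Consider a hybrid run that uses $G$ after good transcripts and $G'$ after all others. By adaptive composition, it is $(\varepsilon,9\gamma)$-indistinguishable from the run on $G'$. It is also within total variation distance $4\gamma$ of the run on $G$. Thus every event $S$ satisfies
$$\Pr_G[S]\le e^\varepsilon\Pr_{G'}[S]+13\gamma .$$
Exchanging the graphs gives the reverse inequality, and $13\gamma\le\delta$. The final clustering is postprocessing.

**(Accuracy.)** Let $Q$ attain $\mathrm{err}_k(P)$, and condition on $G$. Except with probability $O(1/n)$, the event $\mathcal E_{\rm acc}$ holds, the cells are certified, $H$ is accurate, and the conclusions of Lemmas 4.1(c) and 5.1(b) hold. None of these events depends on the noise $Y$. On their intersection,
$$T(w)=O(T^*+h^2)=O\Big(\frac{\|M-Q\|_F^2}n+JN\tau^2+h^2\Big)=O\Big(\frac{\|M-Q\|_F^2}n+\frac{k^2\Lambda^{11}}{\varepsilon^2}\Big).$$

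Clipping in (4) does not increase the error, and $w_\alpha\le2u_\alpha$. So
$$\mathbb E_Y\sum_{\alpha,\beta}\frac{w_\alpha w_\beta}{n^2}(\widehat B_{\alpha\beta}-B_{\alpha\beta})^2\le\frac{4N^2\sigma^2}n=O\Big(\frac{k^2\Lambda^8}{n\varepsilon^2}\Big).$$

The plan $\pi/n$ couples the blocks of $W_P$ with those of $\widetilde W$. Decompose
$$P_{ij}-\widehat B_{\alpha\beta}=(P_{ij}-M_{ij})+(M_{ij}-B_{\alpha\beta})+(B_{\alpha\beta}-\widehat B_{\alpha\beta}).$$
Apply Lemma 3.1(b), Lemma 5.2 and the two bounds above, using $\|M-Q\|_F\le\|M-P\|_F+\|P-Q\|_F$. This proves the claimed error bound for $\widetilde W$. The failure events add only $O(1/n)$.

It remains to analyze the clustering. Let $\Delta=\delta_2(\widetilde W,W_Q)$. Take an optimal coupling of cells with classes of $Q$, and let $(\alpha,l)$ and $(\beta,l')$ be independent draws from it. Write $Q_{ll'}$ for the value of $Q$ on a pair of classes, and define centers $\mu_l(\beta)=\mathbb E[Q_{ll'}\mid\beta]$. Jensen's inequality gives
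$$\mathbb E(\widehat B_{\alpha\beta}-\mu_l(\beta))^2\le\Delta^2 .$$
The optimal $k$-means cost is therefore at most $\Delta^2$.

Let $\Pi$ be the orthogonal projection that averages over the clusters found. By the symmetry of $\widetilde W$,
$$\|\widetilde W-\Pi\widetilde W\Pi\|_2\le2\|\widetilde W-\Pi\widetilde W\|_2=O(\Delta).$$
Since $\widehat W=\Pi\widetilde W\Pi$ and $\Delta\le\delta_2(\widetilde W,W_P)+\sqrt{\mathrm{err}_k(P)}$, the triangle inequality completes the proof. ∎

### 5.3 Proofs of Corollaries 1.2 and 1.3

*Proof of Corollary 1.2.* Apply Theorem 1.1 conditionally on $\xi_1,\dots,\xi_n$.

**(a)** Here $\mathrm{err}_k(P)=0$. The empirical block frequencies have expected total variation distance at most $\frac12\sqrt{k/n}$ from the true ones. A maximal coupling gives $\mathbb E\,\delta_2(W_P,W)^2\le\sqrt{k/n}$.

**(b)** Dividing $[0,1]$ into $k$ equal intervals gives $\mathrm{err}_k(P)=O(k^{-2a})$. The monotone coupling of the empirical and uniform distributions has expected squared displacement $O(1/n)$. By Jensen's inequality, $\mathbb E\,\delta_2(W_P,W)^2=O(n^{-a})$. The claim is trivial if $n\varepsilon^2<1$. Otherwise take
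$$k=\big\lceil\min\{d^{1/(2a+1)},(n\varepsilon^2)^{1/(2a+2)}\}\big\rceil .\qquad∎$$

*Proof of Corollary 1.3.* We may assume $\varepsilon\ge1/n$. Round the values and block sizes of $\widehat W$ to multiples of $1/n$, keeping the total size equal to $1$. This moves it by $O(k/n)$ in squared distance and leaves a set of $K\le(n+1)^{k^2+k}$ possible outputs.

Run the rounded algorithm with $\delta=\varepsilon/(nK)$, so that $\Lambda=O(k^2\log n)$. With probability $1/n$, replace its output by a uniform element of the set. If an output had probabilities $p$ and $p'$ on two neighbors before this replacement, then
$$\Big(1-\frac1n\Big)p+\frac1{nK}\le e^\varepsilon\Big(1-\frac1n\Big)p'+\frac{1+\varepsilon}{nK}\le e^\varepsilon\Big[\Big(1-\frac1n\Big)p'+\frac1{nK}\Big].$$
The algorithm is thus $(\varepsilon,0)$-node-private. The replacement adds at most $1/n$ to the error. ∎

## Appendix A: Background Results

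**Fact A.1 (Mechanisms and composition; see [DR14]).** Fix two inputs and $\varepsilon,\gamma\in(0,\frac12)$. Suppose a statistic differs by at most $\Delta$ between the inputs.

- For a scalar, adding $\mathrm{Lap}(\Delta/\varepsilon)$ gives $(\varepsilon,0)$-indistinguishability.
- For a vector, with $\Delta$ measured in $\ell_2$, adding independent Gaussians of standard deviation $2\Delta\sqrt{\ln(2/\gamma)}/\varepsilon$ gives $(\varepsilon,\gamma)$-indistinguishability.
- For scores on a finite set $\mathcal G$, each differing by at most $\Delta$, sampling with weights $\exp(\varepsilon\cdot\mathrm{score}/(2\Delta))$ gives $(\varepsilon,0)$-indistinguishability. The sampled score is within $(2\Delta/\varepsilon)\ln(|\mathcal G|/\gamma)$ of the maximum except with probability $\gamma$.

Parameters add under adaptive composition. Moreover, $m$ adaptive steps with parameters $(\varepsilon/\sqrt{8m\ln(1/\gamma)},0)$ compose to $(\varepsilon,\gamma)$.

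**Fact A.2 (Johnson–Lindenstrauss).** Let $\Gamma$ have $r$ rows and independent $N(0,1/r)$ entries. For every fixed $v$, we have $|v|/2\le|\Gamma v|\le2|v|$ except with probability $2e^{-cr}$, where $c>0$ is absolute.

**Fact A.3 (Regularized random graphs [LLV17]).** Let $A$ be the adjacency matrix of a graph with independent edges of probability at most $d/n$, where $d\ge1$. With probability at least $1-1/n$, the following holds for every set of at most $10n/d$ nodes. If $A^\circ$ is obtained by deleting the edges at these nodes and has maximum degree $d'$, then $\|A^\circ-\mathbb EA\|_{op}=O(\sqrt d+\sqrt{d'})$.

**Fact A.4 (Log-concave sampling [LV06]).** Let $\Omega$ be an explicit polytope of dimension and diameter $n^{O(1)}$ that contains a given ball of radius $n^{-O(1)}$. Let $f$ be an efficiently computable convex function on $\Omega$ with $|f|\le n^{O(1)}$. The density proportional to $e^{-f}$ can be sampled within total variation distance $\gamma$ in time $\mathrm{poly}(n,\log(1/\gamma))$.

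**Fact A.5 ($k$-means [JV01]).** Weighted Euclidean $k$-means has a constant-factor approximation algorithm that runs in time polynomial in the number of points, the dimension and $k$.
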